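\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ol}{\overline}
\newcommand{\dba}{\overline{\partial}}
\newcommand{\sph}{{\mathbf S}^1}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\WA}{\mathcal{W}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\HT}{\mathcal{H}}
\newcommand{\Pm}{\mathcal{P}^{-}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[The Hilbert transform condition]{On the Hilbert transform condition for
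the range of the attenuated Radon transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a corrected form of the Sadiq--Tamasan range theorem
for the attenuated Radon transform in a strictly convex planar domain. The
theorem is false as originally stated: its Hilbert transform condition is
necessary but not sufficient. The range is characterized once one also requires
the zeroth component of an explicit Cauchy integral of the data to be real.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the description of those functions which arise as
attenuated Radon data of a source in a bounded planar domain. Without
attenuation the answer consists of an evenness condition and of the moment
conditions of \cite{GG}, \cite{helgason}, and \cite{ludwig}.

The attenuated transform was inverted in \cite{ABK}, by means of Bukhgeim's
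A-analytic maps \cite{bukhgeim}, and in \cite{novikov01}; see also
\cite{natterer01}, \cite{BS}, and the survey \cite{finch}. Range conditions in
the whole plane are given in \cite{novikov02}. On simple surfaces the range is
described through the fiberwise Hilbert transform in \cite{PU} and, with
attenuation, in \cite{AMU}.

Sadiq and Tamasan \cite{ST} introduced a Hilbert transform $\HT_a$ for the traces
of A-analytic maps, and stated a range characterization by a single equation on
the boundary. Their statement has to be amended before it can be proved. To
explain how, we fix the setting.

Let $\Omega\subset\mathbb{R}^2=\BC$ be a bounded convex domain whose boundary
$\Gamma$ is $C^2$ with positive curvature, and let $1/2<\alpha\le1$. We write
$C^\alpha(\Omega)$ for the locally H\"older functions, and
$C_0^{1,\alpha}(\ol\Omega)$ for the functions in $C^{1,\alpha}(\ol\Omega)$ which
vanish on $\Gamma$; their gradients need not vanish there. The attenuation
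$a\in C_0^{1,\alpha}(\ol\Omega)$ is real valued and extended by zero. For
$\theta=e^{i\varphi}\in\sph$ put $\theta^\perp=i\theta$ and
\[
Da(z,\theta)=\int_0^\infty a(z+t\theta)\,dt .
\]
The chord through $z\in\ol\Omega$ in the direction $\theta$ has endpoints
$z_\theta^\pm=z\pm\tau_\pm\theta$, where $\tau_\pm=\tau_\pm(z,\theta)\ge0$.

\begin{definition}
For $g$ on $\Gamma\times\sph$ and $F$ on $\Omega\times\sph$ we write $g\in R_aF$,
or $g\in RF$ when $a\equiv0$, if
\begin{equation}\label{data}
g(z^+_\theta,\theta)-[e^{-Da}g](z^-_\theta,\theta)
=\int_{-\tau_-}^{\tau_+}[e^{-Da}F](z+t\theta,\theta)\,dt
\end{equation}
for $(z,\theta)\in\Omega\times\sph$.
\end{definition}

As a hypothesis, \eqref{data} will be needed only on almost every chord. As a
conclusion, it will be proved on every chord, with an absolutely convergent
integral. The letter $f$ always denotes a source independent of $\theta$.

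Let $\Pm g$ be the sequence of the non-positive angular Fourier modes of $g$.
The main theorem of Sadiq and Tamasan \cite[Theorem 5.1]{ST} concerns the
equation
\begin{equation}\label{H}
[I+i\HT_a]\Pm g=0,
\end{equation}
and makes three assertions.
\begin{itemize}
\item[(A)] If $f\in C_0^{1,\alpha}(\ol\Omega)$ is real, every
$g\in R_af\cap C^\alpha(\Gamma;C^{1,\alpha}(\sph))$ satisfies \eqref{H}.
\item[(B)] For such $f$, the intersection in (A) is not empty.
\item[(C)] Every real $g\in C^\alpha(\Gamma;C^{1,\alpha}(\sph))\cap
C^0(\Gamma;C^{2,\alpha}(\sph))$ satisfying \eqref{H} lies in $R_af$ for some real
$f\in C^\alpha(\Omega)\cap L^1(\Omega)$.
\end{itemize}

We prove (A) for all $f\in L^1(\Omega)$, and for data in the larger class
\[
X=\{g:\ g,\ \partial_\varphi g\in C^\alpha(\Gamma\times\sph)\}.
\]
Assertion (B) fails when $C^\alpha(\Gamma;C^{1,\alpha}(\sph))$ carries the Banach
space valued H\"older norm used in \cite{ST}; see Example \ref{exB}. The argument
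given there aims at data in $C^{1,\alpha}(\Gamma\times\sph)$, a space which is
contained in $X$, and we prove (B) in that form.

\emph{Assertion {\rm(C)} is false}, in every domain and for every
$a\in C_c^\infty(\Omega)$; see Example \ref{exC} and Corollary \ref{false}. The
proof in \cite{ST} extends $\Pm g$ into $\Omega$ by a Cauchy integral
$\CB_a\Pm g$, and treats the zeroth component of the extension as real, although
this is known only on $\Gamma$. The missing condition is
\begin{equation}\label{Real}
\im\,(\CB_a\Pm g)_0=0\quad\text{in }\Omega .
\end{equation}
Our main result, Theorem \ref{main}, shows that \eqref{Real} is necessary, and
that \eqref{H} and \eqref{Real} together give the whole conclusion of (C). Thus
no weaker additional hypothesis can repair (C).

The proof in \cite{ST} rests on H\"older estimates up to the boundary for several
operators in several sequence spaces, and later works such as \cite{STdoppler}
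and \cite{STtorus} quote those results. We do not need them. Necessity follows
from one telescoping sum of distributions, which requires no regularity of the
transport solution. For sufficiency we take limits only along chords, where
dominated convergence replaces the Plemelj--Privalov theorem. The integrating
factor inherits its regularity from $Da$, so no estimate for the classical
Hilbert transform enters either. Beyond basic analysis, the only result we quote
is Bernstein's theorem on Fourier series.

The framework is not new. The operator valued Cauchy kernel is Bukhgeim's
\cite{bukhgeim}, in the explicit form of \cite{finch}, and Theorem \ref{cauchy}
is a version of his Cauchy formula for integrable solutions; compare
\cite[Appendix B]{FOST}. Removing the attenuation by conjugation goes back to
\cite{ABK}, and the transforms $\HT_0$ and $\HT_a$ are those of \cite{ST}.
Subtracting a constant from the density of a Cauchy integral is a classical
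device \cite{musk}. The sources $\theta^\perp\cdot\nabla\psi$, which \eqref{H}
fails to exclude, form one of the summands in the range decomposition of
\cite{AMU}.

We treat the case $a\equiv0$ in Sections \ref{S3} and \ref{S4}, and bring in the
attenuation in Section \ref{S5}.

\section{Preliminaries}

In this section we set up the sequence spaces and the action of angular
multipliers on them. We denote by $\nu$ the outer unit normal, by $d\sigma$ the
arc length on $\Gamma$, and put $d(z)=\dist(z,\Gamma)$. We fix
$0<\epsilon<\alpha-1/2$. With $\partial=(\partial_{x_1}-i\partial_{x_2})/2$ and
$\dba=(\partial_{x_1}+i\partial_{x_2})/2$,
\begin{equation}\label{adv}
\theta\cdot\nabla=e^{i\varphi}\partial+e^{-i\varphi}\dba,\qquad
\theta^\perp\cdot\nabla=i\,(e^{i\varphi}\partial-e^{-i\varphi}\dba).
\end{equation}

For $\phi\in L^1(\sph)$ let
$\phi_n=\frac1{2\pi}\int_0^{2\pi}\phi\,e^{-in\varphi}d\varphi$ and
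$\Pm\phi=\langle\phi_0,\phi_{-1},\dots\rangle$. The space $l^{1,m}$ consists of
the sequences $\bc=\langle c_0,c_{-1},\dots\rangle$ with
\[
\|\bc\|_{1,m}=\sum_{n\ge0}(1+n)^m|c_{-n}|<\infty .
\]
For $m=0$ we write $l^1$ and $\|\cdot\|_1$. The sequences tending to zero form
the space $l_0^\infty$, with the supremum norm $\|\cdot\|_\infty$. The left shift
$(L\bc)_n=c_{n-1}$ is a contraction on each of these spaces, and
$\Pm(e^{i\varphi}\phi)=L\Pm\phi$.

Let $\WA$ be the commutative Banach algebra of the functions
$b=\sum_{k\ge0}b_ke^{ik\varphi}$ with $\|b\|_\WA=\sum|b_k|<\infty$. The map
$b\mapsto b(L)=\sum b_kL^k$ is multiplicative, and $b(L)$ has norm at most
$\|b\|_\WA$ on each of the above spaces. Moreover,
\begin{equation}\label{mult}
\Pm(b\phi)=b(L)\Pm\phi,\qquad
\|b(L)\bc\|_\infty\le\sup_k|b_k|\,\|\bc\|_1 .
\end{equation}

Bernstein's theorem \cite[Ch.~I, 6.3]{katznelson} states that
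$\sum_n|\phi_n|\le C_\beta\|\phi\|_{C^\beta(\sph)}$ for $\beta>1/2$. We use it
with a parameter.

\begin{lemma}\label{bern}
If $Q\subset\BC$ is compact and $\phi\in C^\alpha(Q\times\sph)$, then
$z\mapsto(\phi_n(z))_{n\in\mathbb Z}$ belongs to $C^\epsilon(Q;l^1(\mathbb Z))$.
Moreover, $\Pm$ maps $X$ into $C^\epsilon(\Gamma;l^{1,1})$, and
$C^0(\Gamma;C^{2,\alpha}(\sph))$ into $C(\Gamma;l^{1,2})$.
\end{lemma}

\begin{proof}
The mixed difference of $\phi$ at $z,z'$ and $\theta,\theta'$ is at most
\[
C\min(|z-z'|,|\theta-\theta'|)^\alpha
\le C|z-z'|^\epsilon|\theta-\theta'|^{\alpha-\epsilon}.
\]
Bernstein's theorem for $\phi(z,\cdot)-\phi(z',\cdot)$, with
$\beta=\alpha-\epsilon$, gives the first claim. The second is the first applied
to $g$ and $\partial_\varphi g$. The third is Bernstein's theorem applied to $g$
and $\partial_\varphi^2g$.
\end{proof}

\section{The Cauchy integral and the Hilbert transform}\label{S3}

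In this section we recall the Hilbert transform $\HT_0$ and relate it to the
limits of Bukhgeim's Cauchy integral along lines. For $\xi\neq0$ let
\[
k_j(\xi)=\frac{\ol\xi^{\,j}}{\pi\xi^{j+1}},\qquad
K(\xi)=\sum_{j\ge0}k_j(\xi)L^{2j}.
\]
For $j\ge1$ the bounded function $q_j=(\ol\xi/\xi)^j$ lies in
$W^{1,1}_{\rm loc}(\BC)$, with $\dba q_j=\pi jk_{j-1}$ and
$\partial q_j=-\pi jk_j$. Since $k_0$ is the usual Cauchy kernel and mixed
derivatives commute, we have, as distributions on $\BC$,
\begin{equation}\label{fund}
\dba k_0=\delta,\qquad \dba k_j+\partial k_{j-1}=0\quad(j\ge1).
\end{equation}

\begin{definition}
For $\bw\in C^\epsilon(\Gamma;l^{1,1})$, the Cauchy integral and the Hilbert
transform of $\bw$ are
\begin{align*}
\CB\bw(z)&=\frac1{2i}\int_\Gamma K(\zeta-z)(d\zeta-L^2d\ol\zeta)\,\bw(\zeta),
&&z\notin\Gamma,\\
\HT_0\bw(z)&={\rm p.v.}\int_\Gamma K(\zeta-z)(d\zeta-L^2d\ol\zeta)\,\bw(\zeta),
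&&z\in\Gamma.
\end{align*}
\end{definition}

Collecting the powers of $L$ gives, with $\xi=\zeta-z$,
\begin{equation}\label{kernel}
K(\xi)(d\zeta-L^2d\ol\zeta)=\frac{d\zeta}{\pi\xi}
+\frac1\pi\Big\{\frac{d\zeta}{\xi}-\frac{d\ol\zeta}{\ol\xi}\Big\}
\sum_{j\ge1}\Big(\frac{\ol\xi}{\xi}\Big)^jL^{2j},
\end{equation}
so $\HT_0$ is the transform of \cite[Definition 3.1]{ST}. For $j\ge1$ the
coefficient of $L^{2j}$ is the exact form $-dq_j/(\pi j)$. Its integral over
$\Gamma$ vanishes, even if $z\in\Gamma$, because the one-sided limits of
$q_j(\zeta-z)$ at $\zeta=z$ agree. Hence, for a constant sequence $\bc$,
\begin{equation}\label{const}
\CB\bc=1_\Omega\,\bc,\qquad \HT_0\bc=i\bc .
\end{equation}

\begin{prop}\label{Bprop}
Let $\bw\in C^\epsilon(\Gamma;l^{1,1})$ and $\bv=\CB\bw$.

(i) Away from $\Gamma$, the map $\bv$ is continuous into $l^1$, is $C^1$ into
$l_0^\infty$, and is A-analytic: $\dba\bv+L^2\partial\bv=0$. If also
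$\bw\in C(\Gamma;l^{1,2})$, then $\bv$ is $C^1$ into $l^1$ and $C^2$ into
$l^\infty_0$.

(ii) In $\Omega$ we have $\|\bv\|_1\le C$ and
$\|\nabla\bv\|_\infty\le Cd^{\,\epsilon-1}$.

(iii) If $z\to z_0\in\Gamma$ along a line transversal to $\Gamma$, from either
side, then
\[
\bv(z)-1_\Omega(z)\bw(z_0)\longrightarrow-\tfrac12[I+i\HT_0]\bw(z_0)
\quad\text{in }l^1 .
\]
\end{prop}

\begin{proof}
We have $|\nabla^mk_j(\xi)|\le C_m(1+j)^m|\xi|^{-1-m}$. The entry $c_{-p}$ occurs
in $L^{2j}\bc$ only when $j\le p/2$. Therefore
\begin{equation}\label{est}
\|\nabla^mK(\xi)\bc\|_\infty\le C_m\frac{\|\bc\|_{1,m}}{|\xi|^{1+m}},\qquad
\|\nabla^mK(\xi)\bc\|_1\le C_m\frac{\|\bc\|_{1,m+1}}{|\xi|^{1+m}} .
\end{equation}

(i) If $\bw$ has finitely many nonzero components, then so does $\bv$, and $\bv$
is smooth and A-analytic by \eqref{fund}. By Dini's theorem, a map in
$C(\Gamma;l^{1,m})$ is the uniform limit of its truncations, and \eqref{est}
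allows us to pass to the limit.

For (ii) and (iii) we use the following consequence of \eqref{const}:
\begin{equation}\label{subtract}
\bv(z)-1_\Omega(z)\bw(z_0)=\CB[\bw-\bw(z_0)](z),\qquad z_0\in\Gamma .
\end{equation}
Whenever $|z-z_0|\le Cd(z)$, the triangle inequality gives
\begin{equation}\label{cone}
d(z)+|\zeta-z_0|\le C'|\zeta-z|,\qquad\zeta\in\Gamma .
\end{equation}
By \eqref{est}, the integrand in \eqref{subtract} is then bounded in $l^1$ by the
integrable function $C|\zeta-z_0|^{\epsilon-1}$.

(ii) Taking for $z_0$ a boundary point nearest to $z$ yields the first bound.
Differentiating \eqref{subtract} with $z_0$ held fixed yields
\[
\|\nabla\bv(z)\|_\infty\le C\int_\Gamma(d(z)+|\zeta-z_0|)^{\epsilon-2}d\sigma
\le Cd(z)^{\epsilon-1}.
\]

(iii) On a transversal line, \eqref{cone} holds for $z$ near $z_0$. By dominated
convergence, \eqref{subtract} tends to $\frac1{2i}\HT_0[\bw-\bw(z_0)](z_0)$. By
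\eqref{const}, this is the stated limit.
\end{proof}

\section{Range conditions for the Radon transform}\label{S4}

Here we prove the necessity of \eqref{H} for $a\equiv0$. We allow sources which
depend on $\theta$, so that the attenuated case will follow at once.

\begin{theorem}\label{cauchy}
Let $F\in L^1(\Omega\times\sph)$ have no negative Fourier modes. Let $w\in RF$ be
continuous, with $\bw=\Pm w\in C^\epsilon(\Gamma;l^{1,1})$, and put
\[
v(z,\theta)=w(z_\theta^+,\theta)-\int_0^{\tau_+}F(z+t\theta,\theta)\,dt,
\qquad z\in\Omega .
\]
Then $\CB\bw=\Pm v$ almost everywhere in $\Omega$, and $[I+i\HT_0]\bw=0$.
\end{theorem}

\begin{proof}
Extend $v$ and $F$ by zero outside $\Omega$. Then $v\in L^1(\BC\times\sph)$. On
almost every chord, $v$ has derivative $F$ and agrees with $w$ at both endpoints.
Integration by parts along the chords therefore gives
\[
\theta\cdot\nabla v=F-(\nu\cdot\theta)\,w\,d\sigma
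\]
in the sense of distributions. Multiply by $e^{i\varphi}$ and apply $\Pm$. The
source drops out, and
$e^{i\varphi}(\nu\cdot\theta)\,d\sigma=\frac1{2i}(d\zeta-e^{2i\varphi}d\ol\zeta)$.
By \eqref{adv},
\[
(\dba+L^2\partial)\Pm v=\mu,\qquad\mu:=-\tfrac1{2i}(d\zeta-L^2d\ol\zeta)\,\bw,
\]
where $\mu$ is a sequence of measures on $\Gamma$. For $n\le0$, the relations
\eqref{fund} make the following sum telescope:
\[
\sum_{j=0}^Nk_j*\mu_{n-2j}
=\sum_{j=0}^Nk_j*(\dba v_{n-2j}+\partial v_{n-2j-2})
=v_n+\partial(k_N*v_{n-2N-2}).
\]
Let $N\to\infty$. Since the $k_j$ are odd, the left side tends to $(\CB\bw)_n$
locally uniformly off $\Gamma$. By the Riemann--Lebesgue lemma and dominated
convergence, $v_{n-2N-2}\to0$ in $L^1(\BC)$. As $|k_N|=|k_0|$, the last term tends
to zero as a distribution.

Thus $\CB\bw=\Pm v$ almost everywhere. In particular $\CB\bw=0$ outside
$\ol\Omega$, and the exterior limit in Proposition \ref{Bprop}(iii) gives
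$[I+i\HT_0]\bw=0$.
\end{proof}

The next two examples show that (C) and (B) fail as stated. In both, $\Omega$ is
the unit disk and $a\equiv0$, so that $\HT_a=\HT_0$. The first also contradicts
\cite[Theorem 4.1(ii)]{ST}. Neither is used in the proof of the main theorem.

\begin{example}\label{exC}
Consider the smooth real function
\[
g(\zeta,\theta)=\re\,(i\zeta^2e^{-2i\varphi})
=-2(\zeta\cdot\theta)(\zeta\cdot\theta^\perp),
\]
for which $\Pm g=\langle0,0,i\zeta^2/2,0,\dots\rangle$. When $|\zeta|=|z|=1$ we
have $\ol\xi/\xi=-1/(\zeta z)$, and the form in braces in \eqref{kernel} equals
$d\zeta/\zeta$. So the second term of \eqref{kernel} contributes to
$\HT_0\Pm g$ a multiple of $\int_\Gamma d\zeta=0$. The first term contributes
$i\Pm g$, since $\zeta^2$ is holomorphic. Hence \eqref{H} holds. However,
\[
g(z_\theta^+,\theta)-g(z_\theta^-,\theta)=-4s\sqrt{1-s^2},\qquad
s=z\cdot\theta^\perp .
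\]
This changes sign when the chord is reversed, while the integral of a function
$f(z)$ over the chord does not. Therefore $g\notin Rf$ for every $f$.
\end{example}

\begin{example}\label{exB}
Let $\alpha<1$ and $f=\chi\,|x_2|^{1+\alpha}$, where
$0\le\chi\in C_c^\infty(\Omega)$ and $\chi(0)>0$. For small $p,q\ge0$ let
$J(p,q)$ be the integral of $f$ over the chord from $-e^{-ip}$ to $e^{iq}$, whose
direction has the angle $\varphi=(q-p)/2$. Suppose that
$g\in Rf\cap C^\alpha(\Gamma;C^{1,\alpha}(\sph))$. The $C^{1,\alpha}$ norm of
$g(e^{iq},\cdot)-g(1,\cdot)$ is $O(q^\alpha)$, so Taylor's formula gives
\[
g(e^{iq},e^{i\varphi})=g(1,e^{i\varphi})+b_0(q)+\varphi\,b_1(q)
+O(q^\alpha|\varphi|^{1+\alpha}),
\]
and likewise at the other endpoint. Thus, on $[0,3\lambda]^2$ and up to
$O(\lambda^{1+2\alpha})$, $J$ is the sum of a function affine in $p$, a function
affine in $q$, and a function of $q-p$. All three are annihilated by the product
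$\Delta_\lambda$ of the five forward differences with steps $(\lambda,0)$,
$(\lambda,0)$, $(0,\lambda)$, $(0,\lambda)$, $(\lambda,\lambda)$. Hence
$\Delta_\lambda J(0,0)=O(\lambda^{1+2\alpha})$. As $\lambda\to0$,
\[
\lambda^{-1-\alpha}J(\lambda p,\lambda q)\to
J_0(p,q)=2\int_0^1\chi(2t-1)\,\big((1-t)p+tq\big)^{1+\alpha}dt ,
\]
and we conclude that $\Delta_1J_0(0,0)=0$. But the fifth derivative of
$y^{1+\alpha}$ is negative for $y>0$, and hence so is its difference at $y=0$
with the positive steps $1-t,1-t,t,t,1$. This gives $\Delta_1J_0(0,0)<0$, a
contradiction.
\end{example}

\section{Range characterization in the attenuated case}\label{S5}

The passage to a general attenuation uses the integrating factor $e^{-h}$, where
\[
h(z,\theta)=Da(z,\theta)-\tfrac12(I-iH)Ra(z\cdot\theta^\perp,\theta).
\]
In this formula $Ra(s,\theta)=\int a(s\theta^\perp+t\theta)\,dt$, and
$H\phi(s)=\frac1\pi\,{\rm p.v.}\int\frac{\phi(t)}{s-t}\,dt$ acts in $s$. Note that
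$Da-h$ is constant along each chord, so $\theta\cdot\nabla h=-a$. It is known that
$h$ has no negative modes \cite{natterer01,finch,BS}. We include the computation
of the modes, since it also gives the regularity that we need.

\begin{lemma}\label{hlemma}
We have $h_k=2(Da)_k$ for odd $k>0$, and $h_k=0$ otherwise. The functions $h$ and
$e^{\pm h}$ belong to $C^\epsilon(\ol\Omega;\WA)\cap C^1(\Omega;\WA)$. The
gradients $\nabla h_k$ are bounded and locally $\alpha$-H\"older in $\Omega$,
uniformly in $k$.
\end{lemma}

\begin{proof}
The function $Da-\frac12Ra$ is the odd part of $Da$ in $\theta$. Since $a$ is
Lipschitz on $\BC$, the following integrals converge absolutely, and the polar
coordinates $x+iy=re^{it}$ give
\begin{align*}
HRa(z\cdot\theta^\perp,\theta)
&=\frac1\pi\int_0^\infty\!\!\int_{-\infty}^\infty
\frac{a(z+(x-iy)\theta)-a(z+(x+iy)\theta)}{y}\,dx\,dy\\
&=\frac1\pi\int_0^\pi
\frac{Da(z,e^{-it}\theta)-Da(z,e^{it}\theta)}{\sin t}\,dt .
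\end{align*}
The last integrand is bounded. So $\frac i2HRa$ is continuous, and its $k$-th mode
is $(Da)_k$ times $\frac1\pi\int_0^\pi\frac{\sin kt}{\sin t}\,dt$. This factor is
$\sgn k$ for odd $k$ and $0$ for even $k$, which proves the first claim.

The function $Da$ is Lipschitz on $\ol\Omega\times\sph$, and in $\Omega$
\[
\nabla Da(z,\theta)=\int_0^{\tau_+(z,\theta)}\nabla a(z+t\theta)\,dt .
\]
Chords through interior points are transversal to $\Gamma$, so
$\tau_+\in C^1(\Omega\times\sph)$. Thus $\nabla Da$ is bounded and locally
$\alpha$-H\"older on $\Omega\times\sph$, which gives the last claim. Lemma
\ref{bern}, applied to $Da$ and to $\nabla Da$, gives the regularity of $h$ with
values in $\WA$. It passes to $e^{\pm h}$ because $\WA$ is a Banach algebra.
\end{proof}

\begin{definition}
Let $E(z)$ be the operator $b(L)$ for $b=e^{h(z,\cdot)}$. On
$C^\epsilon(\Gamma;l^{1,1})$ we define
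\[
\HT_a=E\,\HT_0\,E^{-1},\qquad \CB_a=E\,\CB\,E^{-1}.
\]
\end{definition}

By Lemma \ref{hlemma}, $E^{\pm1}$ preserve $C^\epsilon(\Gamma;l^{1,1})$ and
$C(\Gamma;l^{1,2})$. They are the convolutions with the Fourier coefficients of
$e^{\pm h}$, so $\HT_a$ is the transform of \cite[Definition 5.1]{ST}. By
\eqref{adv}, the equation $\theta\cdot\nabla e^h=-ae^h$ becomes
\begin{equation}\label{Eeq}
\dba E+L^2\partial E+aLE=0 .
\end{equation}

\begin{prop}\label{nec}
Let $F\in L^1(\Omega\times\sph)$ have no negative modes, let $g\in R_aF\cap X$,
and put
\begin{equation}\label{udef}
u(z,\theta)=e^{Da(z,\theta)}\Big(g(z_\theta^+,\theta)
-\int_0^{\tau_+}[e^{-Da}F](z+t\theta,\theta)\,dt\Big).
\end{equation}
Then \eqref{H} holds, and $\CB_a\Pm g=\Pm u$ almost everywhere in $\Omega$.
\end{prop}

\begin{proof}
Multiplying \eqref{data} by $e^{Da-h}$, which is constant on the chord, shows that
$e^{-h}g\in R(e^{-h}F)$. The source $e^{-h}F$ has no negative modes. So Theorem
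\ref{cauchy} applies, with $w=e^{-h}g$ and $v=e^{-h}u$. By \eqref{mult},
$\Pm w=E^{-1}\Pm g$ and $\Pm v=E^{-1}\Pm u$. It remains to apply $E$ to both
conclusions of that theorem.
\end{proof}

The next lemma supplies regular data.

\begin{lemma}\label{regular}
Let $F\in C^{1,\alpha}(\BC\times\sph)$ vanish on $\Gamma\times\sph$. Then
\begin{equation}\label{sample}
g(\zeta,\theta)=\int_0^{\tau_-(\zeta,\theta)}F(\zeta-t\theta,\theta)\,
e^{-\int_0^ta(\zeta-s\theta)ds}\,dt
\end{equation}
belongs to $R_aF\cap C^{1,\alpha}(\Gamma\times\sph)$.
\end{lemma}

\begin{proof}
At $(z_\theta^-,\theta)$ the function $g$ vanishes, and at $(z_\theta^+,\theta)$ it
equals the right side of \eqref{data}. So $g\in R_aF$.

We claim that $\tau=\tau_-$ is Lipschitz on $\Gamma\times\sph$. Positive curvature
gives $\nu(x)\cdot(x-y)\ge c|x-y|^2$ for $x,y\in\Gamma$, by Taylor's formula near
the diagonal and by compactness away from it. Where $\nu(\zeta)\cdot\theta\le0$
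we have $\tau=0$. Elsewhere, with $y=\zeta-\tau\theta$, we obtain
\[
\nu(\zeta)\cdot\theta\ge c\tau,\qquad-\nu(y)\cdot\theta\ge c\tau>0 .
\]
By the second inequality and the implicit function theorem, $\tau$ is $C^1$ where
it is positive. By the first, it is then continuous everywhere. From
$\nu(y)\cdot dy=0=\nu(\zeta)\cdot d\zeta$ we get
\[
(\nu(y)\cdot\theta)\,d\tau=(\nu(y)-\nu(\zeta))\cdot d\zeta
-\tau\,\nu(y)\cdot d\theta .
\]
The right side is $O(\tau)$, so $d\tau$ is bounded, and the claim follows.

Only the values of $a$ in $\ol\Omega$ enter \eqref{sample}, so we may use a
$C^{1,\alpha}$ extension of $a$ there. Then the integrand $\Phi(p,t)$, where
$p=(\zeta,\theta)$, is $C^{1,\alpha}$ and vanishes at $t=\tau(p)$. Consequently
$\int_{\tau(p)}^{\tau(p')}\Phi(p',t)\,dt=O(|p-p'|^2)$. So $g$ is differentiable,
with $\partial_pg=\int_0^{\tau(p)}\partial_p\Phi\,dt$, and this function is
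$\alpha$-H\"older.
\end{proof}

We come to the main result.

\begin{theorem}[Range characterization]\label{main}
Let $\Omega$ be a bounded convex domain with $C^2$ boundary of positive
curvature, let $1/2<\alpha\le1$, and let $a\in C_0^{1,\alpha}(\ol\Omega)$ be real
valued.

(i) If $f\in C_0^{1,\alpha}(\ol\Omega)$, then $R_af$ contains an element of
$C^{1,\alpha}(\Gamma\times\sph)\subset X$. If $f\in L^1(\Omega)$ and
$g\in R_af\cap X$, then \eqref{H} holds. If moreover $f$ and $g$ are real, then
\eqref{Real} holds.

(ii) Let $g\in X$ be real and satisfy \eqref{H}. In $\Omega$ put
\[
\bu=\CB_a\Pm g,\qquad f=\re\,(2\partial u_{-1}+au_0),\qquad\psi=\im u_0 .
\]
Then $f\in C(\Omega)\cap L^1(\Omega)$ and
$g\in R_a(f+\theta^\perp\cdot\nabla\psi)$. In particular, $g\in R_af$ when
\eqref{Real} holds. If also $g\in C^0(\Gamma;C^{2,\alpha}(\sph))$, then
$f\in C^\alpha(\Omega)$.
\end{theorem}

\begin{proof}
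(i) The first claim is Lemma \ref{regular}, applied to a $C^{1,\alpha}$ extension
of $f$. The second is Proposition \ref{nec}. If $f$ and $g$ are real, then so is
the function $u$ in \eqref{udef}, and hence so is its zeroth mode. Since
$\CB_a\Pm g$ is continuous in $\Omega$, \eqref{Real} follows.

(ii) Let $\bv=\CB E^{-1}\Pm g$, so that $\bu=E\bv$. By Proposition \ref{Bprop}(i)
and Lemma \ref{hlemma}, $\bu\in C(\Omega;l^1)\cap C^1(\Omega;l_0^\infty)$, and
\begin{equation}\label{gradu}
\nabla\bu=E\big(\nabla\bv+(\nabla h)(L)\,\bv\big).
\end{equation}
Proposition \ref{Bprop}(ii) and \eqref{mult} now give
$|f|+|\nabla\psi|\le Cd^{\,\epsilon-1}$. This bound is integrable over $\Omega$
and, by transversality, over every chord.

If $g\in C^0(\Gamma;C^{2,\alpha}(\sph))$, then
$E^{-1}\Pm g\in C(\Gamma;l^{1,2})$, so $\bv$ is $C^1$ into $l^1$ and $\nabla\bv$ is
$C^1$ into $l_0^\infty$. By \eqref{gradu}, \eqref{mult}, and Lemma \ref{hlemma},
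$\nabla\bu$ is then locally $\alpha$-H\"older into $l_0^\infty$. Thus
$f\in C^\alpha(\Omega)$.

It remains to verify \eqref{data}. The A-analyticity of $\bv$ and \eqref{Eeq}
yield
\[
\dba u_n+\partial u_{n-2}+au_{n-1}=0,\qquad n\le0 .
\]
Together with \eqref{adv}, this gives
\[
(\theta\cdot\nabla+a)\sum_{n=0}^Nu_{-n}e^{-in\varphi}
=e^{i\varphi}\partial u_0+\partial u_{-1}+au_0+r_N,
\]
where $r_N=e^{-i(N+1)\varphi}\,\dba u_{-N}-e^{-iN\varphi}\,\partial u_{-N-1}$.
Double this identity, subtract $(\theta\cdot\nabla+a)u_0$, and take real parts.
The derivatives of $u_0$ combine to
$\re\,(-i\,\theta^\perp\cdot\nabla u_0)=\theta^\perp\cdot\nabla\psi$. So
$U_N=\re\big(u_0+2\sum_{n=1}^Nu_{-n}e^{-in\varphi}\big)$ satisfies
\[
\theta\cdot\nabla(e^{-Da}U_N)
=e^{-Da}\big(f+\theta^\perp\cdot\nabla\psi+2\re r_N\big).
\]
Integrate over a compact segment in $\Omega$ with direction $\theta$, and let
$N\to\infty$. On the segment $r_N\to0$ boundedly, because $\nabla\bu$ is
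continuous into $l_0^\infty$. Also $U_N$ tends to a limit $U$, because $\bu$ takes
values in $l^1$. Hence the increment of $e^{-Da}U$ over the segment is the
integral of $e^{-Da}(f+\theta^\perp\cdot\nabla\psi)$.

Finally, let the segment exhaust its chord. By \eqref{H} and Proposition
\ref{Bprop}(iii), $\bu\to\Pm g$ in $l^1$ at both endpoints. Since $g$ is real,
$U\to g$ there. This proves \eqref{data} with $F=f+\theta^\perp\cdot\nabla\psi$.
\end{proof}

Condition \eqref{Real} cannot be omitted, whatever the domain and the
attenuation.

\begin{cor}\label{false}
For each real $\phi\in C_c^\infty(\Omega)$ there is a real
$g\in C^{1,\alpha}(\Gamma\times\sph)$ which satisfies \eqref{H} and
$\im\,(\CB_a\Pm g)_0=\phi$. If $\phi\not\equiv0$, then $g\notin R_af$ for every
real $f\in L^1(\Omega)$. In particular, {\rm(C)} fails for every
$a\in C_c^\infty(\Omega)$.
\end{cor}

\begin{proof}
Let $g\in R_a(\theta^\perp\cdot\nabla\phi)$ be given by \eqref{sample}. By
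\eqref{adv}, the source
\[
F=\theta^\perp\cdot\nabla\phi+i(\theta\cdot\nabla+a)\phi
=ia\phi+2ie^{i\varphi}\partial\phi
\]
has no negative modes. Since $e^{-Da}\im F=\theta\cdot\nabla(e^{-Da}\phi)$, we
also have $g\in R_aF$, and the function \eqref{udef} has $\im u=\phi$. Proposition
\ref{nec} gives the first claim, and Theorem \ref{main}(i) the second. If
$a\in C_c^\infty(\Omega)$, replacing $\tau_-$ by $\infty$ in \eqref{sample}
exhibits $g$ as the restriction of a $C^\infty$ function on $\BC\times\sph$. So
$g$ meets all the hypotheses of (C).
\end{proof}

\begin{remark}
Let $a\equiv0$, and let a real $g\in X$ satisfy \eqref{H}. Then \eqref{Real} is
equivalent to the classical evenness condition, namely that
$g(z_\theta^+,\theta)-g(z_\theta^-,\theta)$ is unchanged when the chord is
reversed. Indeed, in Theorem \ref{main}(ii) the chord integrals of $f$ are even
and those of $\theta^\perp\cdot\nabla\psi$ are odd. So evenness is equivalent to
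$g\in Rf$, and hence to \eqref{Real}. Evenness is automatic when $g$ is odd in
$\theta$, as is assumed in \cite{STtorus}.
\end{remark}

\end{document}
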